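\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Disjointness of IETs for invariant measures of Rauzy--Veech induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaika proved that an ergodic transformation is disjoint from Lebesgue almost every interval exchange transformation (IET). We extend this to invariant measures of Rauzy--Veech induction with integrable renormalization time, addressing a question of Bufetov. Nothing is assumed about entropy, dimension or mixing. If the measure does not confine the heights of the Rauzy--Veech towers to a proper subspace, then almost surely the only obstruction to disjointness is a common eigenvalue. We exclude this obstruction for measures of bounded type and for a class containing the absolutely continuous measure. For the permutation $(321)$, the theorem holds for a measure if and only if that measure is not a periodic orbit.
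\end{abstract}
\maketitle

\begin{defn}
Let $\pi$ be an irreducible permutation of $d\ge2$ letters and $\lambda\in\R^d$ a positive probability vector. The \emph{IET} $S=S_{\lambda,\pi}$ cuts $[0,1)$ into consecutive half-open intervals $I_1,\dots,I_d$ of lengths $\lambda_1,\dots,\lambda_d$ and translates $I_i$ into the $\pi(i)$-th place.
\end{defn}

We write $R$ for normalized Rauzy--Veech induction and $M(S,n)$ for the matrix of the first $n$ steps. These steps induce on an interval whose length we denote by $e^{-\rho_n(S)}$, so that
$$\lambda(S)=e^{-\rho_n(S)}M(S,n)\lambda(R^nS).$$
Put $\one=(1,\dots,1)$. Let $H(\pi)\subset\R^d$ be the image of the antisymmetric matrix whose $(i,j)$ entry, for $i<j$, is $1$ if $\pi(i)>\pi(j)$ and $0$ otherwise. A \emph{transformation} is an automorphism of a Lebesgue probability space. Two transformations are \emph{disjoint} if product measure is their only joining.

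Chaika \cite[Theorem 1]{C} proved that every ergodic transformation is disjoint from Lebesgue almost every IET. Bufetov asked for which ergodic $R$-invariant measures $\mu$ it remains true that $\mu\times\mu$-almost every pair of IETs is disjoint \cite[Question 1]{C}. We study this for the measures that correspond to finite invariant measures of the Teichm\"uller flow.

\begin{defn}
A measure $\mu$ is \emph{admissible} if it is $\sigma$-finite, $R$-invariant, conservative and ergodic, is carried by IETs satisfying the Keane condition, and has $\int\rho_1\,d\mu<\infty$.
\end{defn}

A point $\omega$ of the natural extension of $\mu$ is an IET $S_\omega$ together with a \emph{past}, the infinite sequence of induction steps leading to it. The vectors $M(R^{-n}\omega,n)^{\top}\one$ converge in direction to a positive vector $h(\omega)\in H(\pi)$, the vector of \emph{heights}. We normalize it by $\ip{h(\omega)}{\lambda(\omega)}=1$.

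\begin{defn}
An admissible measure has \emph{non-planar heights} if, for every $\pi$ and every proper subspace of $H(\pi)$, the set of $\omega$ with permutation $\pi$ and with $h(\omega)$ in that subspace is null.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $\mu$ be admissible with non-planar heights, and let $T$ be an ergodic transformation. Then $\mu$-almost every IET is either disjoint from $T$ or has an eigenvalue other than $1$ in common with $T$.

Moreover, $T$ is disjoint from $\mu$-almost every IET if one of the following also holds.
\begin{enumerate}
\item[(a)] $\mu$ has bounded type: for some $m$, the matrix $M(S,m)$ is positive for $\mu$-almost every $S$.
\item[(b)] For almost every past, the conditional law of $\lambda$ gives measure zero to $v^\perp$ for all nonzero $v\in H(\pi)$.
\end{enumerate}
\end{thm}

The absolutely continuous invariant measure is admissible \cite{M,V1}. The zippered rectangle description of its natural extension shows that it has non-planar heights and satisfies (b). So Theorem \ref{main} contains Chaika's theorem.

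When $\one\notin H(\pi)$, for instance when $\pi=(d,\dots,1)$ with $d$ odd, we can treat every admissible measure.

\begin{defn}
An IET $S$ is \emph{weakly self-similar} if there are $n\geq 1$ and a rational subspace $V\ni\one$ such that $R^nS$ has the same permutation as $S$, the matrix $M(S,n)$ is positive, $M(S,n)^\top V=V$, and $\ip{v}{\lambda(R^nS)}=\ip{v}{\lambda(S)}$ for all $v\in V$.
\end{defn}

For $V=\R^d$ this says that $R^nS=S$. In every case it forces a nontrivial linear relation with algebraic coefficients among the lengths of $S$ (Lemma \ref{algebraic}).

\begin{thm}\label{veech}
Suppose $\one\notin H(\pi)$. Let $\mu$ be any admissible measure and $T$ an ergodic transformation. Then $\mu$-almost every IET with permutation $\pi$ is either disjoint from $T$ or weakly self-similar.
\end{thm}

These theorems give the following answers to Bufetov's question.

\begin{cor}\label{pairs}
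Let $\mu$ be admissible.
\begin{enumerate}
\item If $\mu$ has non-planar heights, then $\mu\times\mu$-almost every pair is disjoint if and only if no $z\neq1$ is an eigenvalue of a set of IETs of positive measure. In particular, almost sure weak mixing is sufficient.
\item If $\mu$ charges the permutation $(321)$, then $\mu\times\mu$-almost every pair with this permutation is disjoint if and only if $\mu$ is not carried by a periodic orbit. In that case every ergodic transformation is disjoint from $\mu$-almost every such IET.
\end{enumerate}
\end{cor}

\begin{cor}\label{loops}
Take finitely many loops at $\pi$ in the Rauzy diagram. Assume that their matrices are positive and that the transposes have no common invariant subspace in $H(\pi)$ except $0$ and $H(\pi)$. Concatenate the loops independently, according to any positive probability vector. Then any given ergodic transformation is almost surely disjoint from the IET with the resulting induction path.
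\end{cor}

Chaika's proof locates rigidity sequences inside sets of density one. That method is not available here, because IETs of bounded type can be mildly mixing \cite{R}. We use instead the local structure of spectral measures. Write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x\in\T$ to $0$. For a finite measure $\sigma$ on $\T$ put
$$m_\theta(s)=\int\frac{d\sigma(x)}{1+e^{2s}\|x-\theta\|^2}.$$
We say that $\sigma$ is \emph{diffuse at} $\theta$ if
$$\lim_{L\to\infty}\limsup_{s\to\infty}\frac{m_\theta(s+L)}{m_\theta(s)}=0.$$
Informally, no blow-up of $\sigma$ at $\theta$ has an atom at the origin. The key step is that spectrum shared by a positive measure set of IETs is diffuse.

\begin{thm}\label{diffuse}
Let $\mu$ be admissible and not carried by a periodic orbit. Let $\sigma$ be a finite measure on $\T$ with $\sigma(\{0\})=0$. Assume either that $\one\notin H(\pi)$, or that $\sigma$ has no atoms and $\mu$ has non-planar heights. Then for $\mu$-almost every $S$ with permutation $\pi$, the restriction of $\sigma$ to the set of points where it is not diffuse is singular to all spectral measures of $S$.
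\end{thm}

The closest earlier results concern absolutely continuous parameters. Chaika's theorem was extended to non-classical exchanges in \cite{CG}. Disjointness for almost every pair of directions was proved for almost every surface in each Teichm\"uller disc in \cite{CH}, and for non-arithmetic Veech surfaces in the appendix of \cite{BFC}. Common eigenvalues for almost every pair of directions were excluded on every surface in \cite{CF}. The weak mixing argument of \cite{AF} applies to many measures with bounded distortion, and \cite{C} suggests that disjointness might extend to such settings.

Several of our tools are also borrowed. Deducing disjointness from partial rigidity goes back to Katok \cite{K}, and we follow the form in \cite{CH}. The first part of Lemma \ref{linear} is a variant of Veech's eigenvalue criterion \cite{V2} and of its quantitative form in \cite{BS}. The use of the condition $\one\notin H(\pi)$ comes from \cite{V2,BN}. Comparing blow-ups of non-singular measures at a density point is an idea used by Hochman \cite{H}.

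Section 1 fixes notation for the induction. Section 2 proves Theorem \ref{diffuse}, by comparing the spectrum of an IET with the spectra of its predecessors under $R$. Section 3 treats eigenvalues. Section 4 proves Theorems \ref{main} and \ref{veech}. Section 5 proves the corollaries and states what remains open.

\section{Rauzy--Veech induction}

For $p\in\N^d$ let $S^p$ be the tower over $S$ with height $p_i$ over $I_i$. It acts on $\{(x,j):0\le j<p(x)\}$, where $p(x)=p_i$ on $I_i$, with its normalized measure. The sets $I_i\times\{j\}$ are its \emph{levels}. We use the following standard facts; see \cite{V1}, \cite[Section 5]{V2} and \cite[Section 1]{MMY}.

\begin{itemize}
\item $M(S,n)\in GL_d(\Z)$. The map $S$ is the tower over $R^nS$ with heights $M(S,n)^\top\one$, and each level is an interval contained in one of the intervals exchanged by $S$.
\item The Keane condition says that the forward orbits of the $d-1$ interior endpoints of the $I_i$ are infinite and disjoint. It holds exactly when the induction never stops. In that case $S$ is minimal and $M(S,n)$ is positive for large $n$.
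\item $H(\pi)$ is rational and contains a positive vector. If $R^nS$ has permutation $\pi'$, then $M(S,n)^\top H(\pi)=H(\pi')$.
\item $H(\pi)^\perp$ is spanned by a finite set $\mathcal B(\pi)$ of integer vectors. If $R^nS$ and $S$ both have permutation $\pi$, then $M(S,n)$ permutes $\mathcal B(\pi)$.
\end{itemize}

Let $\mu$ be admissible and not periodic, and fix $\pi$. By recurrence, for almost every $\omega$ the past is not periodic and the matrix $M_0$ of its last $m$ steps is positive for some $m$. Fix a longer final segment of the past that has no period $\le m$. We call the set of points with permutation $\pi$ whose past ends in this segment a \emph{basic section}. Its measure is finite, because $\rho_m\circ R^{-m}\geq\log2$ on it. Its return times exceed $m$, so each return matrix ends with the factor $M_0$. Countably many basic sections cover almost all points with permutation $\pi$.

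A \emph{section} is a subset $\Omega$ of positive measure of a basic section. It carries the normalized measure $\PP$ and the first return map $F$. We shall often pass to a smaller section, keeping the same notation.

Let $B_k(\omega)$ be the induction matrix from $\omega$ to $F^k\omega$. Define $t_k$ by $\lambda(\omega)=e^{-t_k(\omega)}B_k(\omega)\lambda(F^k\omega)$. The $t_k$ are the Birkhoff sums of $t=t_1$. We have $t\geq\log 2$, and $t$ is integrable by Kac's formula. Put
$$p_k(\omega)=B_k(F^{-k}\omega)^\top\one,\qquad r_k(\omega)=t_k(F^{-k}\omega)=\log\ip{p_k(\omega)}{\lambda(\omega)}.$$
Thus $S_{F^{-k}\omega}$ is the tower over $S_\omega$ with heights $p_k(\omega)$. If $\omega'=F^k\omega$, then
\begin{equation}\label{cocycle}
p_{k+j}(\omega')=B_k(\omega)^\top p_j(\omega),\qquad r_{k+j}(\omega')=r_k(\omega')+r_j(\omega).
\end{equation}

Because of the factor $M_0$, all coordinates of $p_k$ are comparable to $e^{r_k}$, and the return matrices contract the Hilbert metric uniformly. So the cones $B_k(\omega)\R^d_+$ shrink to the ray of $\lambda(\omega)$, which makes $S_\omega$ uniquely ergodic. Likewise the cones $B_k(F^{-k}\omega)^\top\R_+^d$ shrink to a ray in $H(\pi)$, that of $h(\omega)$. In particular $e^{-r_k}p_k\to h$, and the Perron vectors of $B_k(F^{-k}\omega)^\top$ converge in direction to $h(\omega)$.

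Let $V(\omega)$ be the span of the $p_j(\omega)$, $j\ge0$. It is a rational subspace containing $\one$ and $h(\omega)$. We have $B_1(\omega)^\top V(\omega)\subset V(F\omega)$, with equality almost everywhere since $F$ preserves $\PP$.

For $\Theta>0$ let $k(\omega,\Theta)$ be the largest $k$ with $t_k(\omega)\le\Theta$.

\begin{lem}\label{renewal}
The random variables $\Theta-t_{k(\omega,\Theta)}(\omega)$, $\Theta>0$, are tight. Moreover, for each $c>0$ there are $D,c'>0$ with the following property. If $\PP(O_n)\geq c$ and $\Theta_n\to\infty$, then for $\omega'$ in a set of measure at least $c'$ there are, for infinitely many $n$, integers $k_n$ with
$$F^{-k_n}\omega'\in O_n,\qquad \Theta_n-D\le r_{k_n}(\omega')\le\Theta_n.$$
\end{lem}

\begin{proof}
For a measurable set $E$, invariance gives
\begin{align*}
\PP\{F^{k(\omega,\Theta)}\omega\in E\}&=\sum_k\PP\{\omega'\in E: r_k(\omega')\le\Theta<r_k(\omega')+t(\omega')\}\\
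&\le\int_E\Big(1+\frac t{\log2}\Big)d\PP.
\end{align*}
Taking $E=\{t>D\}$ proves tightness. Choose $D$ so that the bound for this $E$ is at most $c/2$. Let $E_n$ consist of the points $F^{k(\omega,\Theta_n)}\omega$, $\omega\in O_n$, at which $t\le D$. Then $(1+D/\log2)\PP(E_n)\ge c/2$, and $\limsup E_n$ is the required set.
\end{proof}

\begin{rem}\label{uniform}
Suppose each $\omega'$ is assigned a function $\beta_{\omega'}(\tau)$ that tends to $0$ as $\tau\to\infty$. For $\epsilon>0$, the outer measure of $\{\omega':\sup_{\tau\ge L}\beta_{\omega'}(\tau)\le\epsilon\}$ increases to $1$ with $L$. Hence for large $L$ the point $\omega'$ in Lemma \ref{renewal} can be taken in this set. How large $L$ must be does not depend on $O_n$ or $\Theta_n$.
\end{rem}

\begin{lem}\label{algebraic}
Let $S$ be weakly self-similar, $M=M(S,n)$, and let $\lambda_V$ be the restriction of $\ip{\cdot}{\lambda(S)}$ to $V$. Then $V$ contains the Perron vector of $M^\top$, and $\lambda_V$ is an eigenfunctional of $M^\top|_V$ for the Perron eigenvalue. Its values on rational vectors are algebraic and not all rational.
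\end{lem}

\begin{proof}
The Perron vector $\xi$ is the limit in direction of $(M^\top)^k\one\in V$. We have $\lambda_V\circ M^\top=e^{\rho_n(S)}\lambda_V$ and $\lambda_V(\xi)>0$, so $e^{\rho_n(S)}$ is the Perron eigenvalue. This eigenvalue is simple and $\lambda_V(\one)=1$, so $\lambda_V$ is algebraic. Finally, $\lambda_V(M^\top\one)=e^{\rho_n(S)}$ is an algebraic unit greater than $1$, hence irrational.
\end{proof}

\section{Proof of Theorem \ref{diffuse}}

The spectral measure $\nu$ of $f$ under the Koopman operator $U$ is defined by $\ip{U^mf}{f}=\int e(mx)\,d\nu(x)$. Put
$$\kappa(u)=\frac{u^2}{(1+u^2)^2},\qquad \ell(\nu,y,s)=\int\kappa(e^s\|x-y\|)\,d\nu(x).$$
Roughly, $\ell(\nu,y,s)$ is the mass of $\nu$ at distance $e^{-s}$ from $y$. The function $\sqrt\kappa$ is $1$-Lipschitz, and
\begin{equation}\label{loglip}
\kappa(e^\tau u)\le e^{2|\tau|}\kappa(u),\qquad\text{so}\qquad \ell(\nu,y,s+\tau)\le e^{2|\tau|}\ell(\nu,y,s).
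\end{equation}
A function on a tower $S^p$ is \emph{$N$-local} if its value at $z$ depends only on the levels containing $(S^p)^mz$ for $0\le m<N$.

The next lemma concerns a local function whose spectral measure is nearly an atom at $y$. It says that the small mass away from $y$ is approximately a quadratic form in $yp$ modulo $\Z^d$.

\begin{lem}\label{linear}
Let $S$ be an ergodic IET satisfying the Keane condition, and let $h$ be positive with $\ip h\lambda=1$. There are a constant $C$, a function $\beta(\tau)$ and positive semidefinite quadratic forms $Q_\tau$ on $\R^d$, with $\beta(\tau)\to0$ and $e^{-2\tau}Q_\tau\to0$ as $\tau\to\infty$, such that the following holds.

Let $p_n\in\N^d$ satisfy $N_n=\ip{p_n}\lambda\to\infty$ and $p_n/N_n\to h$. Let $f_n$ be an $N_n$-local function on $S^{p_n}$ with spectral measure $\nu_n$. Let $y_n\in\T$ and $0<\epsilon_n\to0$. Assume that $\nu_n(\T)\to1$, that $\nu_n\{N_n\|x-y_n\|>c\}\to0$ for every $c>0$, and that $\ell(\nu_n,y_n,\log N_n)\le\epsilon_n^2$. Let $v_n\in\R^d$ be a shortest representative of $y_np_n$ modulo $\Z^d$. Then:
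\begin{enumerate}
\item $|v_n|\le C\epsilon_n$ for large $n$;
\item for every $\tau$,
$$\limsup_{n\to\infty}\frac1{\epsilon_n}\Big|\ell(\nu_n,y_n,\log N_n+\tau)^{1/2}-\big(e^{2\tau}\ip{v_n}{\lambda}^2+Q_\tau(v_n)\big)^{1/2}\Big|\le\beta(\tau).$$
\end{enumerate}
\end{lem}

\begin{proof}
We take $n$ large and mostly omit it. Constants $C$ depend only on $S$ and $h$. Let
$$W=e(-y)U,\qquad A=\frac1{\lceil N\rceil}\sum_{0\le m<N}W^m,\qquad \tilde f=A^2f.$$
Write $u=N\|x-y\|$. The spectral multiplier $\alpha$ of $A$ satisfies $|\alpha|^2\le C/(1+u^2)$ and $0\le1-|\alpha|^2\le Cu^2$. Therefore $\|\tilde f\|\to1$ and
\begin{equation}\label{energy}
\|W\tilde f-\tilde f\|^2\le\frac C{N^2}\int u^2|\alpha|^4d\nu\le\frac{C\epsilon^2}{N^2}.
\end{equation}

For $0\le j\le p(x)$ put $\Gamma(x,j)=e(-jy)\tilde f((S^p)^j(x,0))$. By locality there is an $r$, depending only on $h$, such that $\Gamma(x,\cdot)$ depends only on the atom of $\mathcal P=\bigvee_{0\le i<r}S^{-i}\{I_1,\dots,I_d\}$ that contains $x$. The partition $\mathcal P$ is fixed, so \eqref{energy} gives $\sum_j|\Gamma(x,j+1)-\Gamma(x,j)|^2\le C\epsilon^2/N$ for every $x$. Hence
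\begin{equation}\label{holder}
|\Gamma(x,j)-\Gamma(x,j')|\le C\epsilon\,(|j-j'|/N)^{1/2}.
\end{equation}
In particular the step function $\gamma(x)=\Gamma(x,0)$ satisfies
\begin{equation}\label{almost}
|e(-yp(x))\gamma(Sx)-\gamma(x)|\le C\epsilon\quad\text{for all }x.
\end{equation}
So if $x$ is interior to some $I_i$, the absolute values of the jumps of $\gamma$ at $x$ and at $Sx$ differ by at most $C\epsilon$.

All jumps of $\gamma$ occur at points $S^{-i}a$, where $0\le i<r$ and $a$ is an interior endpoint of the intervals $I_1,\dots,I_d$. By the Keane condition, each $S^{-i}a$ with $i\geq1$ is interior to one of these intervals, and $\gamma$ does not jump at $S^{-r}a$. Thus every jump is at most $C\epsilon$. It follows that
$$\Gamma=\gamma_n(1+\epsilon w_n),$$
where $\gamma_n$ is a constant, $|\gamma_n|\to1$ and $|w_n|\le C$. Now \eqref{almost} gives (1).

For (2), let $\varphi_s$ be the special flow over $S$ on $X=\{(x,z):0\le z<h(x)\}$. For $v\in\R^d$ let $\hat v$ be the function on $X$ equal to $v_i/h_i$ over $I_i$, and let $\varsigma_v$ be its spectral measure on $\R$. By ergodicity, $\varsigma_v(\{0\})=\ip v\lambda^2$. Define
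$$Q_\tau(v)=\int_{\R\setminus\{0\}}\frac{e^{2\tau}}{(1+e^{2\tau}u^2)^2}\,d\varsigma_v(u).$$
Then $e^{-2\tau}Q_\tau\to0$ by dominated convergence.

Transfer functions from the tower to $X$ by the map $(x,z)\mapsto(x,\lfloor zp(x)/h(x)\rfloor)$. This changes $L^2$ norms by a factor $1+o(1)$. By (1) and \eqref{holder}, every subsequence has a further subsequence along which $v_n/\epsilon_n\to v$ and $w_n\to w$ uniformly. The function $w$ belongs to a compact subset of $L^2(X)$ that depends only on $S$ and $h$. It suffices to prove (2) along such a subsequence.

Fix $s\in\R$ and put $m=\lfloor sN\rfloor$. Let $\mathbf a\in\Z^d$ count, with sign, the roofs crossed by $(x,j)$ in $m$ steps. It is bounded independently of $n$, and
$$\frac{(W^m\tilde f-\tilde f)(x,j)}{\gamma_n\,e(jy)\,\epsilon}=\frac{e(-\ip{v_n}{\mathbf a})\big(1+\epsilon w_n((S^p)^m(x,j))\big)-1-\epsilon w_n(x,j)}\epsilon .$$
For the corresponding count $\mathbf a_s$ of the flow we have
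$$\ip v{\mathbf a_s}=\int_0^s\hat v\circ\varphi_{s'}\,ds'-(z\hat v)\circ\varphi_s+z\hat v.$$
So the quotient converges, boundedly and almost everywhere on $X$, to
\begin{equation}\label{limit}
-2\pi i\int_0^s\hat v\circ\varphi_{s'}\,ds'+w'\circ\varphi_s-w',\qquad w'=w+2\pi iz\hat v.
\end{equation}
Again $w'$ lies in a compact set $\mathcal W\subset L^2(X)$ depending only on $S$ and $h$.

Let $\psi(s)=\pi\operatorname{sign}(s)e^{-2\pi|s|}$, so that $\int\psi(s)e(su)\,ds=iu/(1+u^2)$. Put
$$\Psi=\int\psi(s)\big(W^{\lfloor se^\tau N\rfloor}-1\big)\,ds.$$
The multiplier of $\Psi$ has absolute value $\kappa(e^\tau u)^{1/2}+O(u/N)$. Also $\kappa(e^\tau u)(1-|\alpha|^2)^2\le Ce^{-2\tau}\kappa(u)$. Together with \eqref{energy}, these give
$$\big|\,\|\Psi\tilde f\|-\ell(\nu,y,\log N+\tau)^{1/2}\big|\le Ce^{-\tau}\epsilon+o(\epsilon).$$
Since $\|W^m\tilde f-\tilde f\|\le C\epsilon|m|/N$, we may integrate \eqref{limit}, taken at time $se^\tau$, against $\psi(s)$. The first term contributes a function of squared norm $e^{2\tau}\ip v\lambda^2+Q_\tau(v)$. The remaining terms contribute a function whose squared norm is the integral of $\kappa(e^\tau u)$ against the spectral measure of $w'$. That integral tends to $0$ as $\tau\to\infty$, uniformly on the compact set $\mathcal W$. This proves (2).
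\end{proof}

\begin{proof}[Proof of Theorem \ref{diffuse}]
We argue by contradiction, in six steps.

\smallskip\noindent\emph{Step 1: a shared measure that is nearly an atom.}
For a Keane IET the functions $U^m1_{I_i}$ span a dense subspace of $L^2$. Indeed, if their span contains $1_{[0,x)}$ then it contains $1_{[0,Sx)}$, and orbits are dense. So if the theorem fails, there are a section and an index $i$ for which the spectral measure $\sigma_\omega$ of $1_{I_i}$ under $S_\omega$ has $\frac{d\sigma_\omega}{d\sigma}(\theta)>0$ on a set of pairs $(\omega,\theta)$ of positive measure, with $\sigma$ not diffuse at $\theta$.

Apply the Besicovitch differentiation theorem, then the theorems of Fubini and Egorov, and pass to a smaller section. We obtain a single non-diffuse point $\theta\ne0$ and numbers $c(\omega)$, bounded away from $0$ and $\infty$, such that as $r\to0$
$$\frac{\sigma(B(\theta,r))}{r^2}\to\infty,\qquad \sup_{\omega\in\Omega}\frac{|\sigma_\omega-c(\omega)\sigma|(B(\theta,r))}{\sigma(B(\theta,r))}\to0 .$$
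Integrating over $r$ shows that, uniformly in $\omega$,
\begin{equation}\label{density}
\int\frac{d|\sigma_\omega-c(\omega)\sigma|(x)}{1+e^{2s}\|x-\theta\|^2}=o(m_\theta(s))\qquad(s\to\infty).
\end{equation}

Since $\theta$ is not diffuse, there is $c>0$ such that for each $n$ we have $m_\theta(s+n^2)\ge c\,m_\theta(s)$ for some $s\geq n$. Cutting $[s,s+n^2]$ into $n$ equal pieces, we find $a_n\to\infty$ with $m_\theta(a_n+n)/m_\theta(a_n)\to1$. So all but a proportion $o(1)$ of the integral $m_\theta(a_n)$ comes from $\|x-\theta\|=o(e^{-a_n})$.

Let $\alpha_n(x)$ be the average of $e(m(x-\theta))$ over $0\le m<e^{a_n}$. Then $\int|\alpha_n|^2d\sigma\sim m_\theta(a_n)$. Let $\nu_n$ be $|\alpha_n|^2\sigma$, normalized to be a probability measure. Put
$$K(u)=\frac{u^2}{1+u^2},\qquad\Phi_{n,y}(s)=\int K(e^s\|x-y\|)\,d\nu_n(x).$$
Let $f_{n,\omega}$ be the average of $e(-m\theta)1_{I_i}\circ S_\omega^m$ over $0\le m<e^{a_n}$, divided by $(c(\omega)\int|\alpha_n|^2d\sigma)^{1/2}$. Let $\nu_{n,\omega}$ be its spectral measure. By \eqref{density} there are $0<\eta_n\to0$ with
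\begin{equation}\label{shared}
\Phi_{n,\theta}(a_n)\le\eta_n,\qquad |\nu_{n,\omega}-\nu_n|(\T)\le\eta_n\quad\text{for all }\omega\in\Omega.
\end{equation}
The function $f_{n,\omega}$ is $e^{a_n}$-local on each Rauzy--Veech tower representing $S_\omega$.

\smallskip\noindent\emph{Step 2: the case $\one\notin H(\pi)$.}
Lemma \ref{renewal} gives $\omega'$ and, along a subsequence, $k_n$ with $a_n\le r_{k_n}(\omega')\le a_n+D$. Apply Lemma \ref{linear}(1) to $S_{\omega'}$, $h(\omega')$, the heights $p_{k_n}(\omega')$ and the functions $f_{n,F^{-k_n}\omega'}$, with $y_n=\theta$. It shows that $\theta p_{k_n}(\omega')\to0$ in $\T^d$.

Choose $b\in\mathcal B(\pi)$ with $q=\ip\one b\neq0$. Then $q=\ip{p_{k_n}(\omega')}{b_n}$ for some $b_n\in\mathcal B(\pi)$, so $q\theta=0$. Thus $\theta p_{k_n}(\omega')$ ranges over a finite set, and is eventually $0$. The matrices are unimodular, so $\theta=0$, a contradiction.

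From now on $\one\in H(\pi)$, the heights are non-planar, and $\nu_n$ has no atoms.

\smallskip\noindent\emph{Step 3: the scales at which the near atom loses mass.}
Put $\delta_n=\sqrt{\eta_n}$. The function $\min_y\Phi_{n,y}(s)$ is continuous, and it tends to $1$ as $s\to\infty$ because $\nu_n$ has no atoms. Choose $s_n^*>a_n$ at which it equals $\delta_n$, and let $y_n$ attain the minimum there. Write $\Phi_n=\Phi_{n,y_n}$ and $\ell_n(s)=\ell(\nu_n,y_n,s)$. Note that $\Phi_n'=2\ell_n$ and $0<\ell_n\le\Phi_n$.

From $\delta_n\le\Phi_{n,\theta}(s_n^*)\le e^{2(s_n^*-a_n)}\eta_n$ we get $s_n^*-a_n\to\infty$. By Chebyshev's inequality some $x$ satisfies both $K(e^{a_n}\|x-\theta\|)\le3\eta_n$ and $K(e^{s_n^*}\|x-y_n\|)\le3\delta_n$. Hence $e^{a_n}\|y_n-\theta\|=o(\sqrt{\delta_n})$. As $\sqrt K$ is $1$-Lipschitz, $\Phi_n(a_n)=o(\delta_n)$, and therefore $\Phi_n(a_n+L)=o(\delta_n)$ for each $L$.

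Put $E_{n,\omega}(s)=\ell(|\nu_{n,\omega}-\nu_n|,y_n,s)$ and $E_n=\int E_{n,\omega}\,d\PP$. By \eqref{shared}, $\int_\R E_n\le\eta_n/2$.

Let $\mathcal G$ be the set of positive functions $g$ on $\R$ with $g(0)=1$ and $g(s+\tau)\le e^{2|\tau|}g(s)$ for all $s,\tau$. It is convex, and compact for locally uniform convergence. Choose $s_n$ at random, with density $2\ell_n/\delta_n$ on $(-\infty,s_n^*]$, and set
$$g_n(s)=\ell_n(s_n+s)/\ell_n(s_n).$$
Then $g_n\in\mathcal G$ by \eqref{loglip}, and $s_n-a_n\to\infty$ in probability. For $L\geq0$,
\begin{equation}\label{means}
\EE\,\frac{E_n(s_n)}{\ell_n(s_n)}\le\frac{\eta_n}{\delta_n}\to0,\qquad \EE\, g_n(-L)=\frac{\Phi_n(s_n^*-L)}{\delta_n}\le1 .
\end{equation}
Pass to a subsequence along which the law of $g_n$ converges to a law $\Pi$ on $\mathcal G$. By Fatou's lemma, $\Pi$-almost every $g$ satisfies $\liminf_{L\to\infty}g(-L)<\infty$.

In Steps 4 and 5 we fix such a $g$ in the support of $\Pi$ and prove that $g(s)=e^{2s}$. Along a further subsequence there are non-random $s_n\le s_n^*$ with
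$$g_n\to g,\qquad s_n-a_n\to\infty,\qquad E_n(s_n)=o(\ell_n(s_n)).$$
We may assume that the distribution of $u=e^{s_n}\|x-y_n\|$ under $\kappa(u)\nu_n/\ell_n(s_n)$ converges to a measure $\Lambda$ on $[0,\infty]$. Then $g(s)=\int\kappa(e^su)\kappa(u)^{-1}d\Lambda(u)$, where the integrand is extended continuously to $0$ and $\infty$. Put
$$g_0(s)=g(s)-\Lambda(\{0\})e^{2s}.$$
This function is $o(e^{2s})$ as $s\to\infty$. It is either zero or a positive multiple of an element of $\mathcal G$.

\smallskip\noindent\emph{Step 4: comparing an IET with its predecessors.}
We claim that for almost every $\omega$ and every $s$ there is a positive semidefinite quadratic form $q$ on $V(\omega)$ such that
\begin{equation}\label{form}
q(p_j(\omega))=g_0(s+r_j(\omega))\qquad\text{for all }j\ge0.
\end{equation}
The positive semidefinite forms bounded by a given constant on a finite spanning set make up a compact set. So it suffices to satisfy \eqref{form} with arbitrarily small error for $0\le j\le J$, for each $J$.

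For almost every $\omega$, all $J$ and all $\zeta\in(0,1)$, the set
$$O=\{\tilde\omega: p_j(\tilde\omega)=p_j(\omega)\text{ and }|r_j(\tilde\omega)-r_j(\omega)|<\zeta\text{ for }0\le j\le J\}$$
has positive measure. By Markov's inequality there are sets $O_n\subset O$, of measure at least $\PP(O)/2$ for large $n$, on which $E_{n,F^{-j}\tilde\omega}(s_n)=o(\ell_n(s_n))$ uniformly, for $0\le j\le J$.

Take $L$ large, from a sequence along which $g(-L)$ is bounded. Apply Lemma \ref{renewal} with $\Theta_n=s_n-L$. We get $\omega'$ and points $\omega_n=F^{-k_n}\omega'\in O_n$. Along a subsequence,
$$s_n-r_{k_n}(\omega')\to L'\in[L,L+D],\qquad r_j(\omega_n)\to r_j',\qquad |r'_j-r_j(\omega)|\le\zeta.$$

For each $j\le J$, the IET $S_{F^{-j}\omega_n}$ is the tower over $S_{\omega'}$ with heights $p_{k_n+j}(\omega')$. Its mean height $N$ satisfies $\log N=s_n-L'+r_j'+o(1)$. Apply Lemma \ref{linear} to this tower, the function $f_{n,F^{-j}\omega_n}$ and the center $y_n$. The function is $N$-local because $s_n-a_n\to\infty$. The concentration hypothesis follows from $\Phi_n(s_n)\le\delta_n$ and \eqref{shared}. By \eqref{loglip} and the choice of $O_n$,
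$$\frac{\ell(\nu_{n,F^{-j}\omega_n},y_n,\log N+\tau)}{\ell_n(s_n)}\to g(\tau-L'+r_j').$$
So we may take $\epsilon_n^2=C_1^2\ell_n(s_n)$, with $C_1$ independent of $L$.

Let $v_{n,j}$ be the resulting vectors. Along a subsequence $v_{n,j}/\ell_n(s_n)^{1/2}\to\bar v_j$, and for every $\tau$
\begin{equation}\label{compare}
\Big|g(\tau-L'+r_j')^{1/2}-\big(e^{2\tau}\ip{\bar v_j}{\lambda(\omega')}^2+Q_\tau(\bar v_j)\big)^{1/2}\Big|\le C_1\beta_{\omega'}(\tau).
\end{equation}
Dividing by $e^\tau$ and letting $\tau\to\infty$ gives $\ip{\bar v_j}{\lambda(\omega')}^2=\Lambda(\{0\})e^{2(r_j'-L')}$. Now take $\tau=L'+s$ in \eqref{compare}. By Remark \ref{uniform} we can make $\beta_{\omega'}(L'+s)$ arbitrarily small by taking $L$ large. Hence $Q_{L'+s}(\bar v_j)$ is arbitrarily close to $g_0(s+r_j')$.

By \eqref{cocycle}, $v_{n,j}\equiv y_nB_{k_n}(\omega_n)^\top p_j(\omega)$ modulo $\Z^d$. Suppose $\sum_j m_jp_j(\omega)=0$ with integers $m_j$. Then $\sum_jm_jv_{n,j}$ is an integer vector tending to $0$, so it is eventually $0$. Thus $p_j(\omega)\mapsto\bar v_j$ extends to a linear map. Pulling $Q_{L'+s}$ back by this map, and taking $\zeta$ small, proves the claim.

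\smallskip\noindent\emph{Step 5: $g_0=0$.}
Suppose not. Multiplying \eqref{form} by $e^{-2r_j}$ and letting $j\to\infty$ shows that $q(h(\omega))=0$. Let $\mathcal K$ be the set of $\tilde g\in\mathcal G$ with the following property: for every $s$, and every $\omega$ in the full measure set of Step 4, some positive semidefinite form on $V(\omega)$ vanishes at $h(\omega)$ and satisfies \eqref{form} with $\tilde g$ in place of $g_0$.

The set $\mathcal K$ is nonempty, convex and compact. It is preserved by the continuous maps $\tilde g\mapsto\tilde g(\cdot+1/m)/\tilde g(1/m)$. Each of these has a fixed point by the Schauder--Tychonoff theorem. As $m\to\infty$, the fixed points accumulate on an exponential $e^{as}\in\mathcal K$. Since $0=q(h)=\lim_je^{(a-2)r_j}$, we have $a<2$. So there are positive semidefinite forms $q_\omega$ with
$$q_\omega(p_j(\omega))=\ip{p_j(\omega)}{\lambda(\omega)}^a\qquad(j\ge0).$$
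We extend them to $\R^d$ and choose them measurably in $\omega$.

Consider the law of $(\lambda(\omega),q_\omega)$ on the product of the open simplex with the space of quadratic forms. Among the connected real analytic submanifolds of positive mass, choose one, $\mathcal A$, of least dimension. The zero set of a nonzero analytic function on $\mathcal A$ is covered by countably many analytic hypersurfaces of $\mathcal A$, namely the regular parts of the zero sets of its local partial derivatives of all orders. So that zero set has mass zero.

Let $\Omega'=\{\omega:(\lambda(\omega),q_\omega)\in\mathcal A\}$ and fix $\omega_0\in\Omega'$. For almost every $\omega\in\Omega'$ and each $j$, the integer vector $p=p_j(\omega)$ is the value of $p_j$ on a subset of $\Omega'$ of positive measure. The analytic function $(\lambda,q)\mapsto q(p)-\ip p\lambda^a$ therefore vanishes on all of $\mathcal A$. In particular
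$$q_{\omega_0}(p_j(\omega))=\ip{p_j(\omega)}{\lambda(\omega_0)}^a .$$
Multiply by $e^{-2r_j(\omega)}$ and let $j\to\infty$. As $a<2$, we get $q_{\omega_0}(h(\omega))=0$ for almost every $\omega\in\Omega'$. The zero set of the semidefinite form $q_{\omega_0}$ is a subspace. It does not contain $\one\in H(\pi)$, since $q_{\omega_0}(\one)=1$. This contradicts non-planarity.

\smallskip\noindent\emph{Step 6: a better center.}
We have shown that $\Pi$ is the point mass at $e^{2s}$. By \eqref{means},
\begin{equation}\label{quadratic}
\Phi_n(s_n^*-L)/\delta_n\to e^{-2L}\qquad(L\geq0).
\end{equation}
Write $u=e^{s_n^*}\|x-y_n\|$. The ratio $K(u/e)/K(u)$ increases strictly from its limit $e^{-2}$ at $u=0$. So \eqref{quadratic} with $L=1$ gives $\nu_n\{u>1\}=o(\delta_n)$.

Apply Lemma \ref{renewal} with $O_n=\Omega$ and $\Theta_n=s_n^*-L$. Write $p=p_{k_n}(\omega')$, $\lambda=\lambda(\omega')$ and $N=\ip p\lambda$. Assume, as we may, that $s_n^*-\log N\to\tau\ge L$. By \eqref{shared} and \eqref{quadratic}, Lemma \ref{linear} applies to $f_{n,F^{-k_n}\omega'}$ with $\epsilon_n^2=2e^{-2\tau}\delta_n$. Thus $|v_n|\le C\epsilon_n$. Put
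$$y_n'=y_n-\ip{v_n}\lambda/N.$$
Since $\sqrt\kappa$ is $1$-Lipschitz, the lemma also applies to $y_n'$, with $(C+2)\epsilon_n$ in place of $\epsilon_n$. The new short vector is $v_n-\ip{v_n}\lambda p/N$, which is orthogonal to $\lambda$. Part (2) of the lemma and \eqref{shared} give
$$\ell(\nu_n,y_n',s_n^*)\le2\beta^*(\tau)^2\delta_n+o(\delta_n),$$
where
$$\beta^*(\tau)=(C+2)e^{-\tau}\big(C\|Q_\tau\|^{1/2}+\beta(\tau)\big).$$
The function $\beta^*$ depends only on $\omega'$ and tends to $0$. By Remark \ref{uniform} we can choose $L$ and $\omega'$ so that $\beta^*(\tau)\le1/10$.

Finally, $e^{s_n^*}\|y_n-y_n'\|\to0$, and $K\le5\kappa$ on $[0,2]$. Hence
$$\Phi_{n,y_n'}(s_n^*)\le5\,\ell(\nu_n,y_n',s_n^*)+\nu_n\{u>1\}\le\delta_n/10+o(\delta_n).$$
This contradicts the choice of $y_n$ as a minimizer.
\end{proof}

\section{Consequences for eigenvalues}

\begin{prop}\label{eigen}
Let $\mu$ be admissible and not periodic, and let $\theta\in\R\setminus\Z$. Suppose that $\one\notin H(\pi)$, or that $\mu$ has non-planar heights and satisfies (a) or (b) of Theorem \ref{main}. Then the set of IETs with permutation $\pi$ that have $e(\theta)$ as an eigenvalue is $\mu$-null.
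\end{prop}

\begin{proof}
If $\one\notin H(\pi)$, apply Theorem \ref{diffuse} to the point mass at $\theta$. So assume $\one\in H(\pi)$. Suppose that $e(\theta)$ is an eigenvalue of $S_\omega$ for all $\omega$ in a subset $A$, of positive measure, of a basic section.

\emph{Case (a).} The towers at steps $0,m,2m,\dots$ present $S_\omega$ as a linearly recurrent system. For such a system, \cite[Theorem 1]{BDM} says that $e(\theta)$ is an eigenvalue exactly when the distances to $\Z^d$ of $\theta$ times the successive height vectors are square summable. These distances therefore tend to $0$. The matrices between successive stages are bounded, so the shortest representatives eventually evolve linearly. Hence there is an integer vector $\mathbf m(\omega)$ with $M(S_\omega,n)^\top(\theta\one-\mathbf m(\omega))\to0$.

Take $A$ as the section. Applying this to the points $F^{-j}\omega$, we find for each rational $p\in V(\omega)$ a rational vector $J_\omega p$ with
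$$B_k(\omega)^\top(\theta p-J_\omega p)\to0.$$
This vector is unique, since unimodular integer matrices cannot contract a nonzero rational vector to $0$. So $J_\omega$ is linear and $J_{F\omega}B_1(\omega)^\top=B_1(\omega)^\top J_\omega$. The image of $\theta-J_\omega$ is orthogonal to $\lambda(\omega)$, because $\ip{B_k^\top v}{\lambda(F^k\omega)}=e^{t_k}\ip v{\lambda(\omega)}$.

The pair $(V(\omega),J_\omega)$ takes countably many values. Pass to a section on which it is a constant $(V,J)$. The Perron vector $\xi$ of any $B_k^\top$ lies in $V$. Since $J$ commutes with $B_k^\top$, the vector $J\xi$ is a multiple of $\xi$. Pairing with $\lambda$ shows that $J\xi=\theta\xi$. Taking limits, $h(\omega)\in\ker(\theta-J)$ almost everywhere. This kernel does not contain $\one$, since $J\one$ is an integer vector. That contradicts non-planarity.

\emph{Case (b).} We keep the basic section, so that $B_k(\omega)$ is determined by the past of $F^k\omega$. After shrinking $A$, the spectral measure of a fixed $1_{I_i}$ has an atom at $\theta$ for all $\omega\in A$. By Egorov's theorem we may also assume that the suitably normalized averages of $e(-m\theta)1_{I_i}\circ S_\omega^m$ have spectral measures converging to the point mass at $\theta$ in total variation, uniformly on $A$. Lemma \ref{linear}(1) then shows that $\theta p_k(\omega')\to0$ in $\T^d$ along the $k$ with $F^{-k}\omega'\in A$.

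Let $v_k(\omega)$ be a shortest vector in $\theta B_k(\omega)^\top\one+(H(\pi)\cap\Z^d)$. It is nonzero and bounded. By the preceding paragraph and the invariance of $\PP$, it tends to $0$ in probability on $A$. Since $\|B_L^{-1}\|\le e^{Ct_L}$ for a constant $C$, we always have
$$\log|v_{k+L}|-\log|v_k|\geq-Ct_L\circ F^k.$$
In particular each $\log|v_k|$ is integrable.

The functions $t_L/L$ are uniformly integrable. Choose $\epsilon<\PP(A)/4$ so that $C\int_Et_L\,d\PP\le\frac14\PP(A)L\log2$ for all $L$, whenever $\PP(E)\le2\epsilon$. By (b) and the compactness of the unit sphere, there is $c>0$ such that, for all $k$,
$$\PP\{|\ip{v_k}{\lambda\circ F^k}|<c|v_k|\}<\epsilon.$$
Fix a large $L$. For large $k$ we have $v_{k+L}=(B_L\circ F^k)^\top v_k$ on $A$, outside a set of measure $\epsilon$. Pairing with $\lambda\circ F^{k+L}$, we get $|v_{k+L}|\ge2^Lc|v_k|$ on $A$, outside a set of measure $2\epsilon$. Therefore
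$$\int_A(\log|v_{k+L}|-\log|v_k|)\,d\PP\geq\tfrac12\PP(A)\log(2^Lc)-\tfrac14\PP(A)L\log2>0$$
for all large $k$. The lower bound does not depend on $k$. This is impossible, because $\log|v_k|$ is bounded above.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{veech}}

We first show that the large Fourier coefficients of a diffuse measure are very sparse. Let $\sigma$ be a finite measure on $\T$, and let $\sigma_*$ be its restriction to the set of points where it is diffuse. Put
$$\mathcal N_\epsilon=\Big\{n\in\N:\Big|\int e(nx)\,d\sigma_*\Big|\geq\epsilon\Big\}.$$

\begin{lem}\label{countable}
For each $\epsilon>0$ there are integers $l_i\to\infty$ and a countable set $Z$ with the following property. Whenever $n_i\in\mathcal N_\epsilon$ and $2^{-l_i}n_i\to z\in\R$ along a subsequence, we have $z\in Z$.
\end{lem}

\begin{proof}
We may assume that $\sigma_*$ is a probability measure. Expectations and norms refer to $\sigma_*$. Let $\mathcal F_s$ be the partition into dyadic arcs of length $2^{-s}$, and let $\mathcal F_s(x)$ be the arc containing $x$. Summing over pairs of arcs gives
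$$\int\frac{m_x(s\log2)}{\sigma_*(\mathcal F_s(x))}\,d\sigma_*(x)\le C\sigma(\T).$$
Also $\sigma_*(B(x,2^{-s-L}))\le2m_x((s+L)\log2)$. By diffuseness, the ratio $\sigma_*(B(x,2^{-s-L}))/\sigma_*(\mathcal F_s(x))$ therefore tends to $0$ in measure as $s\to\infty$ and then $L\to\infty$.

So there is $L_0$ such that, for all large $s$, the following holds outside a union of arcs of measure at most $\epsilon^2/2$. Two points chosen independently from the conditional measure on the arc are more than $2^{-s-L_0}$ apart with probability at least $1/2$. On these arcs the conditional variance of $e(ax)$ is at least $4^{-L_0-2}$, for every integer $a$ with $2^{s-3}\le|a|\le2^{s-1}$.

Put $Y_s(n)=\EE(e(nx)\mid\mathcal F_s)$. Then $|Y_s(n)|\le1$, and $\|Y_s(n)\|\geq\epsilon$ for $n\in\mathcal N_\epsilon$. Let $n,n'\in\mathcal N_\epsilon$ have difference $a=n-n'$ in the range above. Then
$$\|Y_s(n)-e(ax)Y_s(n')\|^2\ge\int|Y_s(n')|^2\operatorname{Var}(e(ax)\mid\mathcal F_s)\,d\sigma_*\geq9\gamma^2,$$
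where $\gamma>0$ is defined by $9\gamma^2=4^{-L_0-2}\epsilon^2/2$. On the other hand,
$$\|Y_{s+L}(n)-e(ax)Y_{s+L}(n')\|\le\pi2^{-L}<\gamma$$
for a suitable fixed $L$. Martingale increments are orthogonal, so
\begin{equation}\label{increment}
\|Y_{s+L}(m)\|^2-\|Y_s(m)\|^2\geq\gamma^2\quad\text{for }m=n\text{ or }m=n'.
\end{equation}

Choose $l_i$ so that the sets $2^{-l_i}\mathcal N_\epsilon$ converge, in the sense of Kuratowski, to a closed set $Z\subset[0,\infty)$. For each $z\in Z$ fix $n_i(z)\in\mathcal N_\epsilon$ with $2^{-l_i}n_i(z)\to z$. Let $\mathcal E_q(z)$ be the limit of $\|Y_{l_i-q}(n_i(z))\|^2$ along a fixed non-principal ultrafilter. It is non-negative and non-increasing in $q$. So there is $q(z)$ such that $\mathcal E_{q-L}(z)-\mathcal E_q(z)<\gamma^2$ for all $q\geq q(z)$.

Suppose $q(z),q(z')\le q_0$ and $0<|z-z'|\le2^{-q_0-3}$. Choose $q\geq q_0$ with $2^{-q-3}<|z-z'|<2^{-q-1}$. Then \eqref{increment}, with $s=l_i-q$, gives a contradiction. So each set $\{z:q(z)\le q_0\}$ is discrete, and $Z$ is countable.
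\end{proof}

Next we choose partial rigidity times. For any IET $S$ and any $x$, two of the points $x,Sx,\dots,S^dx$ lie in the same interval. Hence there are an index $i$, a non-negative integer vector $b=b(S)$ with $1\le|b|_1\le d$, and a set $E(S)\subset I_i$ of measure at least $c_d>0$, such that every point of $E(S)$ visits each $I_j$ exactly $b_j$ times in $|b|_1$ steps and is then back in $I_i$. Choose these measurably and put
$$n_k(\omega)=\ip{p_k(F^k\omega)}{b(S_{F^k\omega})}.$$
This number is comparable to $e^{t_k(\omega)}$. Passing to a smaller section replaces $(n_k(\omega))$ by a subsequence.

\begin{lem}\label{rigid}
Suppose that $S_\omega\times T$ is ergodic. Suppose also that the maximal spectral type $\sigma$ of $T$ on $L_0^2$ is a sum $\sigma'+\sigma''$, where $\sigma''$ is singular to the spectral measures of $S_\omega$. If along some subsequence $\int e((n_k(\omega)+m)x)\,d\sigma'\to0$ for every $m\in\Z$, then $S_\omega$ and $T$ are disjoint.
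\end{lem}

\begin{proof}
Write $S=S_\omega$. Let $E_k$ be the part of the tower over $S_{F^k\omega}$ that lies above $E(S_{F^k\omega})$. Its measure is bounded below, and $S^{n_k}$ moves its points by at most $e^{-t_k}$. The measure of $E_k\triangle SE_k$ tends to $0$. By ergodicity we may assume that $1_{E_k}$ converges weakly to a constant $c>0$.

Let $\mathbf j$ be a joining of $S$ and $T$, and let $P$ be its Markov operator into the $L^2$ space of $T$. If $f$ has mean zero, the spectral measure of $Pf$ is absolutely continuous with respect to both $\sigma$ and the spectral measure of $f$. So it is absolutely continuous with respect to $\sigma'$. Trigonometric polynomials are dense in $L^1(\sigma')$, so $U_T^{n_k}Pf\to0$ weakly along the subsequence.

Thus, for continuous $f\geq0$ on $[0,1]$ and bounded $f'\geq0$,
\begin{align*}
\int f\int f'&=\lim\int f(S^{n_k}x)f'(y)\,d\mathbf j\\
&\geq\lim\int1_{E_k}(x)f(x)f'(y)\,d\mathbf j=c\int f(x)f'(y)\,d\mathbf j.
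\end{align*}
So $\mathbf j$ is absolutely continuous with respect to product measure. Product measure is ergodic, so the two are equal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{veech}]
A periodic orbit consists of weakly self-similar IETs and does not have non-planar heights. So we may assume that $\mu$ is not periodic. Fix $\pi$ and a section.

Let $\sigma$ be the maximal spectral type of $T$ on $L_0^2$. Let $\sigma_*$ and $\mathcal N_\epsilon$ be defined as above from the continuous part of $\sigma$. By Theorem \ref{diffuse}, for almost every $\omega$ such that $S_\omega$ and $T$ have no common eigenvalue other than $1$, the measure $\sigma-\sigma_*$ is singular to the spectral measures of $S_\omega$. For these $\omega$ the product $S_\omega\times T$ is ergodic. If such an $S_\omega$ is not disjoint from $T$, then Lemma \ref{rigid} provides $l\in\N$ such that
\begin{equation}\label{trapped}
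\operatorname{dist}(n_k(\omega),\mathcal N_{1/l})\le l\qquad\text{for all }k\geq l.
\end{equation}
We show that almost every $\omega$ satisfying \eqref{trapped} gives a weakly self-similar IET, and that the set of such $\omega$ is null if the heights are non-planar.

Fix $l$ for which \eqref{trapped} holds on a set of positive measure, and take this set as the section. Let $l_i$ and $Z$ be given by Lemma \ref{countable} for $\epsilon=1/l$. By the tightness in Lemma \ref{renewal} and Fatou's lemma, for almost every $\omega$ there are $k_i\to\infty$ such that $2^{-l_i}n_{k_i}(\omega)$ converges along a subsequence to some $z>0$. By \eqref{trapped}, $z\in Z$.

For fixed $j$, write $b=b(S_{F^k\omega})$. Formula \eqref{cocycle} and the shrinking of the cones give
$$\frac{n_{k+j}(F^{-j}\omega)}{n_k(\omega)}=\frac{\ip{p_j(\omega)}{B_k(\omega)b}}{\ip\one{B_k(\omega)b}}\longrightarrow\ip{p_j(\omega)}{\lambda(\omega)}\qquad(k\to\infty).$$
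The point $F^{-j}\omega$ also satisfies \eqref{trapped}. Hence $z\ip{p_j(\omega)}{\lambda(\omega)}\in Z$. So every $\ip{p_j(\omega)}{\lambda(\omega)}$ belongs to the countable set of ratios of elements of $Z$.

It follows that the pair $(V(\omega),\ip\cdot{\lambda(\omega)}|_{V(\omega)})$ takes countably many values, off a null set. By Poincar\'e recurrence, for almost every $\omega$ it takes the same value at $\omega$ and at $F^k\omega$ for some $k\geq1$. Then $S_\omega$ is weakly self-similar. The transformation $T$ has countably many eigenvalues, so Proposition \ref{eigen} completes the proof of Theorem \ref{veech}.

For Theorem \ref{main}, pass to a section on which this pair is a constant $(V,\lambda_V)$. By Lemma \ref{algebraic}, $\lambda_V$ has a Galois conjugate $\lambda_V'\neq\lambda_V$, and $\lambda_V'(\one)=1$. The conjugate is again an eigenfunctional of every $B_k^\top|_V$. Its eigenvalue is not the Perron eigenvalue, which is simple. So $\lambda'_V$ vanishes on all the Perron vectors, and hence on $h(\omega)$ for almost every $\omega$.

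The space $V\cap H(\pi)$ is rational and contains $h(\omega)$. Thus $\lambda_V$, and with it $\lambda_V'$, is not identically zero on this space. The heights therefore lie in a fixed proper subspace of $H(\pi)$, contradicting non-planarity. This proves the first assertion of Theorem \ref{main}. The second follows from Proposition \ref{eigen}.
\end{proof}

\section{Concluding remarks}

\begin{proof}[Proof of Corollary \ref{pairs}]
(1) Transformations with a common eigenvalue $z\ne1$ are not disjoint, which gives one direction. For the other, an ergodic IET has countably many eigenvalues. Apply Theorem \ref{main} with $T$ equal to the first IET of the pair, and use Fubini's theorem.

(2) For $\pi=(321)$ the space $H(\pi)$ is the plane orthogonal to $(1,-1,1)$, and it does not contain $\one$. Let $S$ be weakly self-similar. The rational space $V\cap H(\pi)$ contains a Perron vector with an irrational eigenvalue, so it is all of $H(\pi)$. Hence $V=\R^3$ and $S$ is periodic under $R$. There are countably many such $S$, and an admissible measure with an atom is a periodic orbit. Theorem \ref{veech} now gives disjointness when $\mu$ is not periodic. If $\mu$ is periodic, the diagonal has positive measure, and no IET is disjoint from itself.
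\end{proof}

Almost every IET is uniquely ergodic for an admissible measure. So, as in \cite{C}, whenever almost every pair is disjoint, the product of almost every pair is uniquely ergodic.

\begin{proof}[Proof of Corollary \ref{loops}]
Spreading the law of the random IET along the steps of its first loop gives an admissible measure of bounded type that dominates this law. By Theorem \ref{main}(a), it suffices to check non-planarity of the heights, and it is enough to do so at the ends of the loops.

Suppose the direction of $h$ lies in a proper subspace $V_0\subset H(\pi)$ with positive probability. Condition on the last $k$ loops and apply the martingale convergence theorem. This yields preimages of $V_0$ whose probabilities tend to $1$. A limit of them in the Grassmannian has probability $1$. The span of the support of the law of $h$ is then a nonzero proper subspace invariant under all the transposed matrices, contrary to the hypothesis.
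\end{proof}

Our results fall short of a full classification of the measures in Bufetov's question. We have not treated measures with $\int\rho_1\,d\mu=\infty$, or non-periodic measures on weakly self-similar IETs. The following questions are also left open.

\begin{ques}
Can an admissible measure with non-planar heights give positive mass to the IETs having a fixed eigenvalue $z\neq1$? A negative answer would remove (a) and (b) from Theorem \ref{main}.
\end{ques}

\begin{ques}
When $\one\in H(\pi)$, are weak self-similarity and common eigenvalues the only obstructions for every admissible measure? The missing ingredient is a replacement for Step 5 in the proof of Theorem \ref{diffuse}, when the heights lie with positive probability in a subspace that does not contain $\one$.
\end{ques}

\end{document}
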